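\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\po}{\partial_\omega}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfr}{\mathsf{r}}

\begin{document}
\begin{frontmatter}
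\title{Global Large Solutions of the Inviscid Resistive MHD System\\
in a Periodic Box under a Strong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible MHD system with resistivity $\kappa>0$ and no viscosity in a two- or
three-dimensional periodic domain, around a uniform magnetic field of intensity $m$ and
Diophantine direction. We prove that, if $m/\kappa$ is large, all sufficiently regular
perturbations of size $K=O(\sqrt{\kappa m})$ generate global solutions, which decay at a rate
independent of $m$. In particular, any smooth perturbation is admissible once the field is strong
enough. This settles, in the periodic setting, the inviscid case of an assertion going back to
Kraichnan, the only case left open in [F. Jiang, X. Ren and Y. Zhou, arXiv:2604.23735]. We also
show that the solution follows the linearized flow for all time with relative error
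$O(K^2/(\kappa m)+\kappa/m)$, and that the first term is attained. Thus the existence theorem
reaches the size at which the nonlinear interactions stop being negligible. The proof rests on the
observation that, in coordinates adapted to the field, the dual of the linearized problem has the
structure of the viscous non-resistive system in Lagrangian coordinates, where the vorticity
equation removes the dangerous terms.
\end{abstract}
\begin{keyword}
inviscid resistive MHD fluids; global well-posedness; large initial perturbation;
Diophantine condition; vorticity equation; convergence rate in the field intensity.
\end{keyword}
\end{frontmatter}

\section{Introduction}

A conducting fluid in which the viscosity is negligible, but the resistivity is not, obeys the
incompressible, inviscid and resistive magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
v_t+v\cdot\nabla v+\nabla p=M\cdot\nabla M,\\
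M_t+v\cdot\nabla M-\kappa\Delta M=M\cdot\nabla v,\\
\operatorname{div}v=\operatorname{div}M=0.
\end{cases}
\end{equation}
We pose it on $\T^d=\mathbb{R}^d/(2\pi\mathbb{Z})^d$ with $d=2$ or $3$. Here $v$ is the velocity,
$M$ is the magnetic field measured as an Alfv\'en speed, $p$ is the total pressure, and $\kappa>0$
is the resistivity. The means of $v$ and $M$ are conserved. After a Galilean transformation we may
assume that $v$ has mean zero. We write $M=m\omega+H$, where $H$ has mean zero, $m>0$ is the field
intensity and $|\omega|=1$. Throughout, $\omega$ satisfies the Diophantine condition: for some
$c_\omega>0$ and some integer $\tau\geqslant1$,
\begin{equation}\label{dio}
|\omega\cdot k|\geqslant c_\omega|k|^{-\tau}\quad\text{for all }k\in\mathbb{Z}^d\setminus\{0\}.
\end{equation}
Almost every direction has this property with $\tau=d$.

\subsection{Background and motivation}

Kraichnan \cite{Kr} argued that a strong magnetic field weakens the nonlinear interactions in a
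conducting fluid. One therefore expects global smooth solutions for large perturbations when $m$
is large. In the whole space, Bardos--Sulem--Sulem \cite{BSS} proved this for the ideal system,
and Cai--Cui--Jiang--Liu \cite{CCJL} for equal viscosity and resistivity. For viscous
non-resistive fluids it was proved by Zhang \cite{Zh} in $\mathbb{R}^2$, and by Jiang--Jiang in
$\T^2$ \cite{JJ2} and, under the Diophantine condition, in $\T^3$ \cite{JJ3}. Zhao \cite{Zhao}
improved the last result by estimating the highest derivatives through the vorticity. In
\cite{Zhao} the intensity must be exponentially large in terms of the data.

Jiang--Ren--Zhou \cite{JRZ} recently stated the expected principle as follows: for any given
nonnegative viscosity and resistivity there is a $\sigma>0$ such that perturbations of size
$\ll m^{\sigma}$ generate global solutions. They proved it in $\mathbb{R}^d$, with $\sigma=1/3$,
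when both coefficients are positive. They pointed out that their method does not apply to the one
remaining case, which is \eqref{mhd}.

In this case the velocity obeys a forced Euler equation, and no frozen-in law is available. To our
knowledge, the known global regularity results on the torus concern small perturbations. We refer
to Wei--Zhang \cite{WZ} for small data in $\T^2$, to \cite{ZZ,JXY} for data with symmetries, and to
Chen--Zhang--Zhou \cite{CZZ} and the refinements \cite{Zhai,XJL} for Diophantine fields.

In this paper we prove the above principle for \eqref{mhd} with $\sigma=1/2$, in the periodic
Diophantine setting of \cite{JJ3,Zhao}. We take three ideas from \cite{Zhao}, the first and third
of which go back to \cite{JJ3} and \cite{GT}, respectively. The first is to use coordinates in which
the magnetic tension is linear, and whose displacement is small by \eqref{dio}. The second is to
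use the vorticity equation, so that the pressure creates no term that grows with $m$. The third is
to arrange the estimates in tiers, the highest of which is allowed to be large. Since the field is
not frozen in, we cannot apply these ideas to \eqref{mhd} as they stand. We apply the first two to
the dual of the linearized system.

\subsection{Reformulation in field-adapted coordinates}

Put $\ve:=\sqrt{\kappa/m}$ and $(v,H)(x,t)=m\,(u,b)(x,mt)$. With $B:=\omega+b$ and the bracket
$[f,g]:=f\cdot\nabla g-g\cdot\nabla f$ of vector fields, \eqref{mhd} becomes
\begin{equation}\label{sys}
u_t+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\qquad b_t+[u,B]=\ve^2\Delta b,\qquad
\operatorname{div}u=\operatorname{div}b=0 .
\end{equation}
Let $\po:=\omega\cdot\nabla$, and let $P$ be the Leray projector, acting as the identity on
constants. For $z:=(u,b)$ we abbreviate \eqref{sys} to $z_t=\cA z+\cB(z,z)$, where
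\[
\cA z:=(\po b,\ \po u+\ve^2\Delta b),\qquad
\cB(z,z'):=\big(P(b\cdot\nabla b'-u\cdot\nabla u'),\ P(b\cdot\nabla u'-u\cdot\nabla b')\big).
\]
We write $(\nabla f)_{ij}=\partial_jf_i$, and we denote the vorticity and the current by
$\Omega:=\nabla u-\nabla u^\tr$ and $J:=\nabla b-\nabla b^\tr$. The Lie derivatives of a one-form
$a$ and of a two-form $\Omega$ are
\[
\Lie_Va=V\cdot\nabla a+\nabla V^\tr a,\qquad
\Lie_V\Omega=V\cdot\nabla\Omega+\nabla V^\tr\Omega+\Omega\nabla V .
\]
The curl of the first equation in \eqref{sys} is the vorticity equation
\begin{equation}\label{vort}
(\partial_t+\Lie_u)\Omega=\Lie_BJ .
\end{equation}

The \emph{dual problem} along a solution $z$ is the following system for a pair $\Xi=(\xi,a)$ of
divergence-free fields, to be solved backward in time:
\begin{equation}\label{dual}
\begin{cases}
\xi_t+[u,\xi]+\Omega\xi-\Lie_Ba=\nabla\pi_1,\\
a_t+\Lie_ua-[B,\xi]-J\xi+\ve^2\Delta a=\nabla\pi_2 .
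\end{cases}
\end{equation}
For divergence-free $Z$, integration by parts shows that
\begin{equation}\label{pair}
Z_t=\cA Z+\cB(z,Z)+\cB(Z,z)+f\quad\Longrightarrow\quad
\ddt\langle Z,\Xi\rangle=\langle f,\Xi\rangle ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product.

Let $\zeta(y,t)=y+\eta(y,t)$ be a family of volume-preserving diffeomorphisms of $\T^d$. Set
$F:=\nabla\zeta$, $G:=F^\tr F$ and
\begin{gather*}
\tilde u:=F^{-1}(u\circ\zeta-\zeta_t),\qquad \tilde B=\omega+\tilde b:=F^{-1}B\circ\zeta,\qquad
W=(\phi,\theta):=(F^{-1}\xi\circ\zeta,\ F^{-1}a\circ\zeta),\\
\tilde\Omega:=F^\tr(\Omega\circ\zeta)F,\qquad \tilde J:=F^\tr(J\circ\zeta)F .
\end{gather*}
The fields $\tilde u,\tilde b,\phi,\theta$ are divergence-free. The operators $\partial_t+\Lie_u$
and $\Lie_B$ pull back to $\partial_t+\Lie_{\tilde u}$ and $\Lie_{\tilde B}$, and the one-form $a$
pulls back to $G\theta$. Hence \eqref{dual} becomes
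\begin{equation}\label{dualL}
\begin{cases}
P\big\{G(\phi_t+[\tilde u,\phi])+\tilde\Omega\phi-\Lie_{\tilde B}(G\theta)\big\}=0,\\
P\big\{(\partial_t+\Lie_{\tilde u})(G\theta)-G[\tilde B,\phi]-\tilde J\phi\big\}=\ve^2\cS\theta,
\end{cases}
\end{equation}
where $\cS\theta:=-P\big(F^\tr(\Delta a)\circ\zeta\big)$. We shall choose $\zeta$ so that
$\tilde u$ and $\tilde b$ nearly vanish. For $z=0$ and $\zeta=y$, eliminating $\theta$ gives
$\phi_{tt}+\ve^2\Delta\phi_t=\po^2\phi$. After time reversal, this is the linearized Lagrangian
equation of the \emph{viscous non-resistive} fluid in \cite{JJ3,Zhao}.

Section \ref{s2} states the existence result, Theorem \ref{t1}, and the comparison with the
linearized flow, Theorem \ref{t2}. They are proved in Sections \ref{s3} and \ref{s4}.

\section{Main results}\label{s2}

\subsection{Notations}

Integrals are taken over $\T^d$ with the normalized measure. We put
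$\|f\|_n^2:=|\hat f_0|^2+\sum_{k\neq0}|k|^{2n}|\hat f_k|^2$, and $\|\cdot\|_\infty$ is the supremum
norm. The space $H^n_\sigma$ consists of the pairs of real, divergence-free fields of mean zero in
$H^n$. The projection onto the frequencies $|k|\leqslant N$ is $\Pi_N$. The inverse $\po^{-1}$ acts
on functions of mean zero. For operators, $[\cdot,\cdot]$ is the commutator.

An integer $s\geqslant3$ and a number $R\geqslant1$ are fixed, and
\[
r:=\max\{3\tau+25,\ s(2\tau+3)+1\}.
\]
The constants $c$, $C$, and those implied by $\lesssim$, depend only on $d,\omega,\tau,s,R$. An
integer $S\geqslant r+\tau+3$ will be chosen in Subsection \ref{s35}. Until then, dependence on $S$
is shown by a subscript. The parameter $\ve$ is always assumed small in terms of all these
quantities.

\subsection{Global existence for large perturbations}

\begin{thm}\label{t1}
Let $d\in\{2,3\}$, let $\omega$ satisfy \eqref{dio}, and let $s\geqslant3$ and $R\geqslant1$. There
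are an integer $S>s$ and constants $m_0,C>0$, depending only on $d,\omega,\tau,s,R$, with the
following property. Suppose that $\kappa>0$, $(v^0,H^0)\in H^S_\sigma$ and
\begin{equation}\label{cond}
m\geqslant m_0\kappa,\qquad K:=\|(v^0,H^0)\|_S\leqslant R\sqrt{\kappa m}.
\end{equation}
Then \eqref{mhd} with the data $(v^0,m\omega+H^0)$ has a unique global solution
$(v,H)\in C([0,\infty);H^S_\sigma)$, and
\begin{equation}\label{decay}
\|(v,H)(t)\|_s\leqslant CK(1+\kappa t)^{-s}\quad\text{for all }t\geqslant0 .
\end{equation}
\end{thm}

\begin{rem}
For given smooth data and given $\kappa>0$, condition \eqref{cond} holds for all large $m$. No
symmetry is imposed, and there is no condition on the topology of the initial field lines.
\end{rem}

\begin{rem}
The index $S$ is large and we have not optimized it. The corresponding problem in $\mathbb{R}^d$ is
not treated here. We also do not claim that global existence fails beyond the size
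$\sqrt{\kappa m}$. What is optimal about this size is stated in Theorem \ref{t2}.
\end{rem}

We now outline the proof. In the variables of \eqref{sys} the data have size
$\delta:=K/m\leqslant R\ve$, and the linear waves live for a time $\ve^{-2}$. The usual energy
inequality allows growth at the rate $\|\nabla z\|_\infty\sim\ve$, hence by a factor
$e^{C/\ve}$. We must lower this rate to $\ve^2$. The obstacle lies in the high frequencies with
$\omega\cdot k\approx0$, where a normal form meets small divisors and the resistivity hardly damps
the velocity. We work up to the time $T=40\ve^{-2}\log(1/\ve)$ and use three tiers.
\begin{enumerate}
\item[(1)] The system truncated at a small power of $1/\ve$ has a solution $z_N$ which decays
exponentially in $H^S$. This follows from two normal form steps, because the resonant quartic terms
cancel.
\item[(2)] Solutions of the dual problem grow in $H^1$ by at most $C\ve^{-1}e^{C\ve^2t}$. Hence
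$z-z_N$ is smaller in $H^{-1}$ than any prescribed power of $\ve$, provided that $S$ is large. This
is the main step.
\item[(3)] The norm $\|z\|_{r+1}$ grows by at most a fixed power of $1/\ve$.
\end{enumerate}
Interpolation between (2) and (3) keeps $z$ close to $z_N$ in $H^r$. At the time $T$ the solution
is so small that integrable decay takes over.

The proof differs from that of \cite{Zhao} in two respects. The Lagrangian energy is used for the
dual unknown, not for the solution. Moreover, the exponent in Gronwall's lemma is quadratic in the
amplitude, which is why a power of $m$ is admissible. Several of our tools are classical. The
corrections to the energies are normal forms \cite{Sh}, used as modified energies \cite{HITW}. The
cross terms are of the kind introduced in \cite{SK}. The map $\zeta$ is a second-order truncation
of the Arnold--Moser straightening of a vector field \cite{Mo,FGMP}, a method applied to MHD in
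\cite{CMT}. Without resistivity, \eqref{dual} is the equation for the generators of dynamically
accessible variations \cite{Mor}.

\subsection{Vanishing of the nonlinear interactions}

Let $(v^L,H^L)$ be the solution of
\[
v^L_t=m\po H^L,\qquad H^L_t-\kappa\Delta H^L=m\po v^L,\qquad (v^L,H^L)|_{t=0}=(v^0,H^0).
\]

\begin{thm}\label{t2}
Under the assumptions of Theorem \ref{t1}, with $m_0$ enlarged if necessary, the following hold.
\begin{enumerate}
\item[(1)] For all $t\geqslant0$,
\begin{equation}\label{upper}
\|(v-v^L,H-H^L)(t)\|_s\leqslant CK\Big(\frac{K^2}{\kappa m}+\frac{\kappa}{m}\Big).
\end{equation}
\item[(2)] There is a fixed trigonometric polynomial $g\in H^S_\sigma$ with $\|g\|_S=1$ such that,
for $(v^0,H^0)=Kg$ and $C\kappa\leqslant K\leqslant R\sqrt{\kappa m}$,
\begin{equation}\label{lower}
\sup_{t\geqslant0}\|(v-v^L,H-H^L)(t)\|_0\geqslant cK\frac{K^2}{\kappa m}.
\end{equation}
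\end{enumerate}
\end{thm}

\begin{rem}
For fixed data, the convergence rate is $m^{-1}$, uniformly in time, and this rate cannot be
improved. For $K=o(\sqrt{\kappa m})$ and $m/\kappa\to\infty$, the relative error tends to zero. For
$K=\sqrt{\kappa m}$ it need not, although the solution is still global.
\end{rem}

\section{Proof of Theorem \ref{t1}}\label{s3}

We work with \eqref{sys}. Its data $z^0$ satisfy $\delta=\|z^0\|_S\leqslant R\ve$, and we may assume
that $\delta>0$.

\subsection{Well-known estimates}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(1)] If $f$ has mean zero, then $\|\po^{-1}f\|_n\lesssim\|f\|_{n+\tau}$.
\item[(2)] $\|\nabla^if\,\nabla^jg\|_0\lesssim_{i,j}\|f\|_\infty\|g\|_{i+j}+\|f\|_{i+j}\|g\|_\infty$.
\item[(3)] For data in $H^n_\sigma$, $n\geqslant3$, the system \eqref{sys} has a unique maximal
solution $z\in C([0,T^*);H^n_\sigma)$. It satisfies
$\|z(t)\|_n\leqslant\|z(0)\|_n\exp(C_n\int_0^t\|\nabla z\|_\infty\dd t')$, and $T^*<\infty$ implies
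$\int_0^{T^*}\|\nabla z\|_\infty\dd t=\infty$.
\item[(4)] For a vector field $V$, the operators $[P,V\cdot\nabla]$ on $H^n$, $|n|\leqslant1$, and
$[(1-\ve^2\Delta)^{-1},V\cdot\nabla]$ on $L^2$ have norms at most $C\|V\|_{C^6}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \eqref{dio}, and (2) is the Gagliardo--Nirenberg product estimate. Part (3) is proved by
the energy method as for the Euler equations \cite[Chapter 3]{MB}, the resistive term having the
good sign. For (4), the symbol $P_k$ of $P$ satisfies $|P_k-P_{k'}||k'|\lesssim|k-k'|$, so Young's
inequality applies. With $Q=(1-\ve^2\Delta)^{-1}$, the second commutator is
$Q[\ve^2\Delta,V\cdot\nabla]Q$, and $\ve^2Q$ maps $L^2$ to $H^2$ uniformly in $\ve$.
\end{proof}

The semigroup $e^{t\cA}$ is a contraction on every $H^n_\sigma$. To measure its decay, fix
$k\neq0$ and put
\[
\lambda=\omega\cdot k,\quad\gamma=\ve^2|k|^2,\quad\vartheta=\frac{\gamma}{2(\gamma^2+\lambda^2)},
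\quad
\ell_k(z):=|\hat z_k|^2-\vartheta\operatorname{Re}\big(i\lambda\hat u_k\cdot\overline{\hat b_k}\big).
\]
Then $\vartheta|\lambda|\leqslant\min\{1/4,\gamma/|\lambda|\}$. Along $z_t=\cA z$ we have
\begin{align}
\ddt\ell_k&=-2\gamma|\hat b_k|^2+\vartheta\lambda^2(|\hat b_k|^2-|\hat u_k|^2)
+\vartheta\gamma\operatorname{Re}\big(i\lambda\hat u_k\cdot\overline{\hat b_k}\big)\nonumber\\
&\leqslant-\frac{\gamma\lambda^2}{4(\gamma^2+\lambda^2)}|\hat z_k|^2 .\label{mode}
\end{align}
By \eqref{dio}, the last rate is at least $c\ve^2|k|^{-2\tau-2}$. Since
$r-1\geqslant s+s(2\tau+2)$, it follows that
\begin{equation}\label{lindecay}
\|e^{t\cA}f\|_s\lesssim(1+\ve^2t)^{-s}\|f\|_{r-1}.
\end{equation}

\subsection{Preliminary estimates}

The first lemma is a small data theorem of the type proved in \cite{CZZ}, with the dependence on
$\ve$ made explicit.

\begin{lem}\label{small}
If $\delta_1:=\|z(0)\|_r\leqslant c\ve^2$ with $c$ small, then the solution is global and
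$\|z(t)\|_s\lesssim\delta_1(1+\ve^2t)^{-s}$.
\end{lem}

\begin{proof}
Suppose that $\|z\|_r\leqslant2\delta_1$ on $[0,t_0]$, and let
$A:=\sup_{[0,t_0]}(1+\ve^2t)^s\|z(t)\|_s$. We have
$\|\cB(z,z)\|_{r-1}\lesssim\|z\|_s\|z\|_r$. Duhamel's formula and \eqref{lindecay} give
$A\lesssim\delta_1+\ve^{-2}\delta_1A$, so that $A\lesssim\delta_1$. Hence
$\int_0^{t_0}\|\nabla z\|_\infty\dd t\lesssim\ve^{-2}\delta_1\lesssim c$. Lemma \ref{basic}(3) now
gives $\|z\|_r\leqslant3\delta_1/2$ on $[0,t_0]$, and a continuity argument concludes the proof.
\end{proof}

Next we construct the approximate solution. Let $N:=\ve^{-1/(2\tau+4)}$, and let $z_N$ solve the
ordinary differential equation
\begin{equation}\label{gal}
\partial_tz_N=\cA z_N+\Pi_N\cB(z_N,z_N),\qquad z_N(0)=\Pi_Nz^0 .
\end{equation}

\begin{lem}\label{approx}
For all $t\geqslant0$, $\|z_N(t)\|_S\leqslant2\delta e^{-\ve^2t/20}$.
\end{lem}

\begin{proof}
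We omit the subscript of $z_N$. Let $z^\pm=u\pm b$ and $\sT(f)g:=-\Pi_NP(f\cdot\nabla g)$. For
divergence-free $f$, the operator $\sT(f)$ is $L^2$-skew-adjoint on the divergence-free fields in
the range of $\Pi_N$. Equation \eqref{gal} reads
\begin{equation}\label{els}
z^\pm_t=\pm\po z^\pm+\sT(z^\mp)z^\pm\pm\ve^2\Delta b .
\end{equation}
Let $\mathbf d_0,\mathbf d_1,\mathbf d_2$ denote the derivatives of a function of $z$ along the three
terms on the right.

\emph{Step 1: the normal form.} We use polynomials in the Fourier coefficients of $z^\pm$ whose
monomials have total frequency zero. If the frequencies of the factors $z^-$ in a monomial add up to
$l$, then $\mathbf d_0$ multiplies the monomial by $-2i\omega\cdot l$. We call it resonant if $l=0$.

Put $\sfa=(-\Delta)^S$, $E^+:=\langle\sfa z^+,z^+\rangle$ and
$E_3^+:=\frac12\langle[\sfa,\sT(\po^{-1}z^-)]z^+,z^+\rangle$. Then $\mathbf d_0E^+=0$ and
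$\mathbf d_1E^+=\langle[\sfa,\sT(z^-)]z^+,z^+\rangle=-\mathbf d_0E_3^+$. Furthermore,
\[
2\mathbf d_1E_3^+=\big\langle[[\sfa,\sT(\po^{-1}z^-)],\sT(z^-)]z^+,z^+\big\rangle
+\big\langle[\sfa,\sT(\po^{-1}\sT(z^+)z^-)]z^+,z^+\big\rangle .
\]
The second term is linear in $z^-$, so it has no resonant monomial. With
$\sT_l:=\sT(\hat z^-_le^{il\cdot x})$, the resonant part of the first term is the quadratic form in
$z^+$ of the operator
\[
\sum_{l\neq0}\frac{[[\sfa,\sT_l],\sT_{-l}]}{i\omega\cdot l}
=\frac12\sum_{l\neq0}\frac{[\sfa,[\sT_l,\sT_{-l}]]}{i\omega\cdot l}.
\]
Here we have symmetrized in $l\mapsto-l$ and used the Jacobi identity. The operator
$[\sT_l,\sT_{-l}]$ preserves each frequency, so it commutes with $\sfa$, and the sum vanishes.
Dividing each nonresonant monomial of $\mathbf d_1E_3^+$ by $2i\omega\cdot l$, we obtain a real
quartic polynomial $E_4^+$ with $\mathbf d_0E_4^+=-\mathbf d_1E_3^+$. The same construction applies
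to $z^-$, with $-\omega$ in place of $\omega$. Averaging over the two signs, we find $E_3,E_4$ such
that
\begin{equation}\label{homol}
\mathbf d_1\|z\|_S^2+\mathbf d_0E_3=0,\qquad \mathbf d_1E_3+\mathbf d_0E_4=0 .
\end{equation}
Finally, let $E_2:=\sum_k|k|^{2S}\ell_k(z)-\|z\|_S^2$ and $E:=\|z\|_S^2+E_2+E_3+E_4$.

\emph{Step 2: the bounds.} Define the size of a homogeneous polynomial as the norm, with respect to
$\|\cdot\|_S$, of the multilinear form obtained by replacing its coefficients by their moduli. The
sequences of finite $\|\cdot\|_S$ norm form a convolution algebra. Therefore $\mathbf d_1$
multiplies the size by at most $C_SN$, and $\mathbf d_2$ by at most $C\ve^2N^2$. Division by
$\omega\cdot l$ multiplies it by at most $CN^\tau$. Thus $E_2,E_3,E_4$ have sizes at most
$C\ve^2N^{\tau+2}$, $C_SN^{\tau+1}$ and $C_SN^{2\tau+2}$. Recall that $N^{2\tau+4}=\ve^{-1}$. As long
as $\|z\|_S\leqslant3R\ve$, we obtain
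\begin{gather*}
|E_2|+|E_3|+|E_4|\lesssim_SN^{-1}\|z\|_S^2,\\
|\mathbf d_1(E_2+E_4)|+|\mathbf d_2(E_3+E_4)|\lesssim_S\ve^2N^{-1}\|z\|_S^2 .
\end{gather*}
For $0<|k|\leqslant N$ we have $\ve^2\leqslant\gamma\leqslant|\lambda|$. Hence \eqref{mode} gives
$(\mathbf d_0+\mathbf d_2)(\|z\|_S^2+E_2)\leqslant-\frac{\ve^2}8\|z\|_S^2$. Together with
\eqref{homol}, this yields $\ddt E\leqslant-\frac{\ve^2}{10}E$ for small $\ve$. The lemma follows
by continuity.
\end{proof}

\subsection{Energy estimate for the dual problem}

In this subsection and the next, $z\in C([0,T'];H^S_\sigma)$ is a solution of \eqref{sys} such that
\begin{equation}\label{apriori}
\sup_{0\leqslant t\leqslant T'}\|z(t)\|_r\leqslant3\delta\leqslant3R\ve .
\end{equation}
We write $O(\ve^j)$ for a function whose $C^6$ norm is $\lesssim\ve^j$ at each time. For a matrix
function, the subscripts $t$ and $\omega$ stand for $\partial_t$ and $\po$.

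\begin{lem}\label{coord}
There is a family of volume-preserving diffeomorphisms $\zeta=y+\eta$ such that, with
$\Gamma:=\nabla P\eta$,
\begin{gather}
\nabla\eta,\ \Gamma=O(\ve),\qquad \tilde u,\ \tilde b,\ \partial_t\tilde b=O(\ve^3),\label{c1}\\
\left\{\begin{aligned}
&\Gamma_t=\nabla u+O(\ve^2),&&G_t=\nabla u+\nabla u^\tr+O(\ve^2),&&\tilde\Omega=\Omega+O(\ve^2),\\
&\Gamma_\omega=\nabla b+O(\ve^2),&&G_\omega=\nabla b+\nabla b^\tr+O(\ve^2),&&\tilde J=J+O(\ve^2),
\end{aligned}\right.\label{c2}\\
\tilde\Omega_t-\tilde J_\omega=O(\ve^3),\qquad \Gamma_{tt}-\Gamma_{\omega\omega}=O(\ve^3).\label{c3}
\end{gather}
On the right-hand sides of \eqref{c2}, the functions $u,b,\Omega,J$ are evaluated at $(y,t)$.
\end{lem}

\begin{proof}
By \eqref{sys}, $\|\partial_t^iz\|_{r-2i}\lesssim\ve$ for $i\leqslant2$. The argument below applies
$\po^{-1}$ three times in succession. Apart from this, it loses fewer than $19$ derivatives through
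differentiation and Sobolev embedding. Since $r\geqslant3\tau+25$, all the bounds hold in $C^6$.

The bracket of two divergence-free fields is divergence-free and has mean zero. We may therefore
define
\[
X_1:=\po^{-1}b,\qquad X:=X_1+\tfrac12\po^{-1}[X_1,b].
\]
The induction equation gives
\begin{equation}\label{X1}
\partial_tX_1=u+\po^{-1}(\ve^2\Delta b-[u,b])=u+O(\ve^2).
\end{equation}
For fixed $t$, let $\Phi_\sigma$ be the flow of $X(\cdot,t)$, and put $\zeta:=\Phi_1$. This map
preserves volume, and $\eta=\int_0^1X\circ\Phi_\sigma\dd\sigma$ has mean zero. Moreover,
$\eta=X_1+O(\ve^2)$, and this relation may be differentiated in time. This proves \eqref{c2} and
the first part of \eqref{c1}.

By Taylor's formula in $\sigma$,
\[
\tilde B=B+[X,B]+\tfrac12[X,[X,B]]
+\tfrac12\int_0^1(1-\sigma)^2\,\Phi_\sigma^*[X,[X,[X,B]]]\,\dd\sigma ,
\]
where $\Phi_\sigma^*$ is the pull-back. Since $[X,\omega]=-\po X$, the terms of degree one and two
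in $b$ add up to $b-\po X+\frac12[X_1,b]=0$. Hence $\partial_t^i\tilde b=O(\ve^3)$ for
$i\leqslant2$.

The pull-back of the induction equation is
\[
\po\tilde u=\partial_t\tilde b+[\tilde u,\tilde b]-\ve^2F^{-1}(\Delta b)\circ\zeta .
\]
By definition, $\tilde u$ and $\tilde u_t$ are $O(\ve)$. So the right-hand side and its time
derivative are $O(\ve^3)$. As $\tilde u$ is divergence-free,
$\int\tilde u=\int F\tilde u=\int u\circ\zeta-\ddt\int\eta=0$. Applying $\po^{-1}$, we obtain
$\tilde u,\tilde u_t=O(\ve^3)$, which completes \eqref{c1}.

The pull-back of \eqref{vort} is
$\tilde\Omega_t+\Lie_{\tilde u}\tilde\Omega=\tilde J_\omega+\Lie_{\tilde b}\tilde J$. This gives the
first part of \eqref{c3}. Finally, insert $u\circ\zeta=\eta_t+F\tilde u$ and
$B\circ\zeta=\omega+\po\eta+F\tilde b$ into the momentum equation. Since $\nabla p=O(\ve^2)$,
\[
\eta_{tt}-\po^2\eta=-(\nabla p)\circ\zeta+O(\ve^3)=-\nabla(p\circ\zeta)+O(\ve^3).
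\]
The operator $\nabla P$ removes the pressure and yields the second part of \eqref{c3}.
\end{proof}

For smooth divergence-free data at a time $t_1\leqslant T'$, the linear problem \eqref{dual} has a
solution in $C([0,t_1];H^5)\cap C^1([0,t_1];H^3)$, by the standard energy method. This regularity
justifies the computations below.

\begin{pro}\label{key}
Under \eqref{apriori}, every such solution satisfies
\begin{equation}\label{keyest}
\|\Xi(t)\|_1\lesssim\ve^{-1}e^{C\ve^2(t_1-t)}\|\Xi(t_1)\|_1\quad\text{for }0\leqslant t\leqslant t_1 .
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: the operator form.} We use the coordinates of Lemma \ref{coord}. All operators act on
divergence-free fields. Put
\[
D:=\partial_t+P\tilde u\cdot\nabla,\qquad L:=P\tilde B\cdot\nabla,\qquad
A^\sharp:=PAP\quad\text{for a matrix function }A .
\]
The operators $L$ and $D-\partial_t$ are skew-adjoint in $L^2$. We write $\cO(\ve^j)$ for an
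operator whose norms on $H^{-1}$, $L^2$ and $H^1$ are $\lesssim\ve^j$. For instance,
$(G^\sharp)^{\pm1}=1+\cO(\ve)$. By \eqref{c1} and Lemma \ref{basic}(4), for $A=O(1)$ and $n=0,1$,
\begin{equation}\label{comm}
\begin{aligned}
&[D,A^\sharp]=A_t^\sharp+\cO(\ve^3),&&[L,A^\sharp]=A_\omega^\sharp+\cO(\ve^3),\\
&\|[D,L]f\|_0\lesssim\ve^3\|f\|_1,&&\|(L-\po)f\|_n\lesssim\ve^3\|f\|_{n+1}.
\end{aligned}
\end{equation}
The operator $\cS$ is $P$ composed with a second-order differential operator whose coefficients
differ from those of $-\Delta$ by at most $C\ve$ in $C^4$. Therefore
\begin{equation}\label{S}
\|(\cS+\Delta)f\|_n\lesssim\ve\|f\|_{n+2}\quad(n=-1,0),\qquad
\|[L,\cS]f\|_{-1}\lesssim\ve\|f\|_1 .
\end{equation}
Brackets of divergence-free fields are divergence-free, and Lie derivatives of gradients are
gradients. Hence \eqref{dualL} takes the form
\begin{equation}\label{op}
\begin{cases}
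G^\sharp D\phi=LG^\sharp\theta-\tilde\Omega^\sharp\phi+\cO(\ve^3)W,\\
DG^\sharp\theta=G^\sharp L\phi+\tilde J^\sharp\phi+\ve^2\cS\theta+\cO(\ve^3)W .
\end{cases}
\end{equation}
By \eqref{c2} and \eqref{comm}, this implies the less precise system
\begin{equation}\label{op2}
\begin{cases}
D\phi=L\theta+P\{(\nabla b+\nabla b^\tr)\theta-\Omega\phi\}+\cO(\ve^2)W,\\
D\theta=L\phi+P\{J\phi-(\nabla u+\nabla u^\tr)\theta\}
+\ve^2(G^\sharp)^{-1}\cS\theta+\cO(\ve^2)W .
\end{cases}
\end{equation}
Let $\sfh:=\big(-\ve^2\Delta(1-\ve^2\Delta)^{-1}\big)^{1/2}$, so that
$\|\sfh f\|_0\leqslant\min\{\|f\|_0,\ve\|f\|_1\}$. The norm and the dissipations are
\begin{gather*}
\cN:=\|L\phi\|_0+\|L\theta\|_0+\ve\|W\|_1,\\
\cD_1:=\ve^2\|L\theta\|_1^2,\qquad\cD_2:=\ve^4\|\theta\|_2^2,\qquad\cD_3:=\|\sfh L\phi\|_0^2 .
\end{gather*}
The symbol $\sfr$ denotes any term with $\|\sfr\|_0\lesssim\ve^2\cN$. In particular,
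$L\,\cO(\ve^3)W=\sfr$. Since the problem is backward in time, we look for lower bounds on time
derivatives.

\emph{Step 2: the derivatives along the field.} Define
\[
\psi:=(G^\sharp)^{-1}(LG^\sharp\theta-\tilde\Omega^\sharp\phi),\qquad\chi:=L\phi .
\]
Then $\|(\psi,\chi)\|_0\lesssim\cN$, and by \eqref{op} and \eqref{comm},
\begin{equation}\label{a1}
D\phi=\psi+\cO(\ve^3)W,\qquad D\chi-L\psi=\sfr .
\end{equation}
Apply $D$ to $G^\sharp\psi$ and use the second equation of \eqref{op}. This gives
\[
DG^\sharp\psi=LG^\sharp\chi+\tilde J^\sharp\chi-\tilde\Omega^\sharp\psi
+(\tilde J_\omega-\tilde\Omega_t)^\sharp\phi+\ve^2L\cS\theta+\sfr .
\]
The term containing $\phi$ itself is of the form $\sfr$, by the vorticity identity in \eqref{c3}. By
\eqref{c2}, $G_t+\tilde\Omega=2\Gamma_t+O(\ve^2)$ and
$G_\omega+\tilde J=2\Gamma_\omega+O(\ve^2)$. Hence
\begin{equation}\label{a2}
G^\sharp(D\psi-L\chi)=-2\Gamma_t^\sharp\psi+2\Gamma_\omega^\sharp\chi+\ve^2L\cS\theta+\sfr .
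\end{equation}
We remove the first two terms on the right by passing to the unknowns
\[
Y_1:=(1+\Gamma^\sharp)\psi+\Gamma_t^\sharp\phi,\qquad
Y_2:=(1+\Gamma^\sharp)\chi+\Gamma_\omega^\sharp\phi .
\]
By \eqref{comm} and the first identity in \eqref{a1},
\begin{align*}
DY_1-LY_2&=(1+\Gamma^\sharp)(D\psi-L\chi)+2\Gamma_t^\sharp\psi-2\Gamma_\omega^\sharp\chi
+(\Gamma_{tt}-\Gamma_{\omega\omega})^\sharp\phi+\sfr,\\
DY_2-LY_1&=(1+\Gamma^\sharp)(D\chi-L\psi)+\sfr .
\end{align*}
Inserting \eqref{a1}, \eqref{a2} and the second part of \eqref{c3}, we arrive at
\begin{equation}\label{a3}
DY_1-LY_2=\ve^2\mathcal V+\sfr,\qquad DY_2-LY_1=\sfr,
\end{equation}
where $\mathcal V:=(1+\Gamma^\sharp)(G^\sharp)^{-1}L\cS\theta$. The definitions give
\begin{equation}\label{a4}
Y_1=L\theta+\cO(\ve)L\theta+\cO(\ve)W,\qquad Y_2=L\phi+\cO(\ve)L\phi+\cO(\ve)W .
\end{equation}
From \eqref{S} and \eqref{a4},
\[
\|\mathcal V+\Delta L\theta\|_{-1}+\|Y_1-L\theta\|_1\lesssim\ve\|L\theta\|_1+\ve\|W\|_1 .
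\]
Consequently, $\langle\mathcal V,Y_1\rangle\geqslant\frac12\|L\theta\|_1^2-C\cN^2$. Testing
\eqref{a3} with $(Y_1,Y_2)$, we find that $\cE_1:=\frac12\|(Y_1,Y_2)\|_0^2$ satisfies
\begin{equation}\label{E1}
\ddt\cE_1\geqslant\tfrac12\cD_1-C\ve^2\cN^2 .
\end{equation}

\emph{Step 3: the full gradient.} Let $\cE_2:=\frac12\ve^2(\|W\|_0^2+\|\nabla W\|_0^2)$, and test
\eqref{op2} with $\ve^2(1-\Delta)W$. The terms with $\tilde u\cdot\nabla$ and $L$ cancel up to
$C\ve^5\|W\|_1^2$. The terms $\cO(\ve^2)W$ contribute at most $C\ve^2\cN^2$. By \eqref{S}, the
resistive term contributes at least $\frac12\cD_2-C\ve^2\cN^2$. What remains is a finite sum of
terms $\ve^2I$, where
\[
I=\int w\,\partial^\alpha f\,\partial^\beta g
=-\int\tilde w\,\big(\po\partial^\alpha f\,\partial^\beta g
+\partial^\alpha f\,\po\partial^\beta g\big),\qquad|\alpha|,|\beta|\leqslant1 .
\]
Here $f$ and $g$ are components of $W$, the function $w$ is a component of $\nabla z$ or
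$\nabla^2z$, and $\tilde w:=\po^{-1}w=O(\ve)$.

If $|\alpha|+|\beta|\leqslant1$, then at most one further integration by parts gives
$\ve^2|I|\lesssim\ve^3\|\po W\|_0\|W\|_1\lesssim\ve^2\cN^2$.

Let $|\alpha|=|\beta|=1$. The terms containing only $\phi$ add up to
$-\ve^2\sum_j\int\Omega\partial_j\phi\cdot\partial_j\phi=0$, because $\Omega$ is antisymmetric. So we
may assume that $g$ is a component of $\theta$. When $\po$ falls on a component of $\theta$, the
contribution to $\ve^2|I|$ is at most
\[
C\ve^3\|\po\theta\|_1\|W\|_1\lesssim\ve\cN\big(\cD_1^{1/2}+\cD_2^{1/2}\big),
\]
by \eqref{comm}. When $\po$ falls on $\phi$, replacing $\po\phi$ by $L\phi$ costs at most
$C\ve^6\|\phi\|_1\|\theta\|_2\lesssim\ve\cN\cD_2^{1/2}$. The resulting term is at most
\[
\ve\|\sfh L\phi\|_0\,\|(1-\ve^2\Delta)^{1/2}(\tilde w\,\partial^\beta g)\|_0
\lesssim\ve^2\cD_3^{1/2}\big(\|\theta\|_1+\ve\|\theta\|_2\big)
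\lesssim\ve\cD_3^{1/2}\big(\cN+\cD_2^{1/2}\big).
\]
With $\cD:=\cD_1+\cD_2+\cD_3$, we have shown that
\begin{equation}\label{E2}
\ddt\cE_2\geqslant\tfrac12\cD_2-C\ve\cN\cD^{1/2}-C\ve\cD-C\ve^2\cN^2 .
\end{equation}

\emph{Step 4: the cross term.} Let $\cE_3:=\langle\sfh^2\theta,L\phi\rangle$, so that
$|\cE_3|\leqslant\cN^2$. By Lemma \ref{basic}(4), the commutators of $\sfh^2$ with $D$ and $L$ have
norms $\lesssim\ve^3$ on $L^2$. Using also \eqref{comm} and $\|D\phi\|_0\lesssim\cN$, we obtain
\[
\ddt\cE_3\geqslant\langle\sfh D\theta,\sfh L\phi\rangle
-\langle\sfh L\theta,\sfh D\phi\rangle-C\ve^2\cN^2 .
\]
From \eqref{op2},
\[
\|\sfh(D\theta-L\phi)\|_0\lesssim\cD_2^{1/2}+\ve\cN,\qquad
\|\sfh L\theta\|_0+\|\sfh D\phi\|_0\lesssim\cD_1^{1/2}+\ve\cN .
\]
Therefore
\begin{equation}\label{E3}
\ddt\cE_3\geqslant\tfrac12\cD_3-C(\cD_1+\cD_2)-C\ve^2\cN^2 .
\end{equation}

\emph{Step 5: conclusion.} By \eqref{a4}, $\cE_1+\cE_2$ is equivalent to $\cN^2$. Fix a small
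constant $c_1>0$, independent of $\ve$, and put $\cE:=\cE_1+\cE_2+c_1\cE_3$. Then $\cE$ is
equivalent to $\cN^2$ as well. For small $\ve$, \eqref{E1}--\eqref{E3} give
\[
\ddt\cE\geqslant c\cD-C\ve\cN\cD^{1/2}-C\ve^2\cN^2\geqslant-C\ve^2\cE .
\]
Hence $\cN(t)\lesssim e^{C\ve^2(t_1-t)}\cN(t_1)$. Since
$\ve\|\Xi\|_1\lesssim\cN\lesssim\|\Xi\|_1$, this proves \eqref{keyest}.
\end{proof}

\subsection{Highest-order energy estimate}

In the highest tier we can afford to lose a fixed power of $\ve$. Only the terms that contain two
top derivatives of the velocity need a cancellation.

\begin{lem}\label{top}
Under \eqref{apriori}, $\|z(t)\|_{r+1}\lesssim\ve^{-2}\delta e^{C\ve^2t}$ on $[0,T']$.
\end{lem}

\begin{proof}
Let $n=r+1$, and regard $U:=\nabla^nu$ and $V:=\nabla^nb$ as vectors. They satisfy
\[
U_t+u\cdot\nabla U-B\cdot\nabla V=f_1,\qquad V_t+u\cdot\nabla V-B\cdot\nabla U-\ve^2\Delta V=f_2,
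\]
where
\begin{align*}
f_1&=[\nabla^n,b\cdot\nabla]b-[\nabla^n,u\cdot\nabla]u-\nabla^n\nabla p,\\
f_2&=[\nabla^n,b\cdot\nabla]u-[\nabla^n,u\cdot\nabla]b .
\end{align*}
Since $\Delta p=\partial_ib_j\partial_jb_i-\partial_iu_j\partial_ju_i$, Lemma \ref{basic}(2) gives
$\|(f_1,f_2)\|_0\lesssim\ve\|z\|_n$.

The terms of $[\nabla^n,u\cdot\nabla]u\cdot U$ with two factors of order $n$ can be written as
$\Theta(\nabla u)U\cdot U$, where $\Theta$ is a fixed linear map into the symmetric matrices. The
other terms of this commutator have $L^2$ norm $\lesssim\|\nabla^2u\|_\infty\|u\|_{n-1}$. The
pressure term is orthogonal to $U$. Hence
\begin{equation}\label{top1}
\frac12\ddt\|z\|_n^2+\ve^2\|b\|_{n+1}^2\leqslant-\int\Theta(\nabla u)U\cdot U
+C\ve\|z\|_n\big(\|z\|_{n-1}+\|b\|_n\big).
\end{equation}
Put $A:=\Theta(\nabla X_1)=O(\ve)$, with $X_1=\po^{-1}b$, and
$\mathcal I:=\int(AU\cdot U+AV\cdot V)$. As $A$ is symmetric, integration by parts yields
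\begin{align*}
\ddt\mathcal I={}&\int(A_t+u\cdot\nabla A):(U\otimes U+V\otimes V)-2\int(B\cdot\nabla A)U\cdot V\\
&+2\int\big(Af_1\cdot U+Af_2\cdot V+\ve^2A\Delta V\cdot V\big).
\end{align*}
By \eqref{X1}, $A_t+u\cdot\nabla A=\Theta(\nabla u)+O(\ve^2)$. Thus
\begin{equation}\label{top2}
\ddt\mathcal I\leqslant\int\Theta(\nabla u)U\cdot U
+C\big(\ve^2\|z\|_n^2+\ve\|z\|_n\|b\|_n+\ve^3\|b\|_{n+1}^2\big).
\end{equation}
The energy $\cE_H:=\frac12\|z\|_n^2+\mathcal I$ is equivalent to $\|z\|_n^2$. Adding \eqref{top1} and
\eqref{top2}, we get
\[
\ddt\cE_H+\frac{\ve^2}2\|b\|_{n+1}^2\leqslant C\big(\ve^2\cE_H+\|z\|_{n-1}^2+\|b\|_n^2\big).
\]
Now $\|b\|_n^2\leqslant\|b\|_{n+1}\|b\|_{n-1}$ and $\|z\|_{n-1}\leqslant3\delta$. It follows that
$\ddt\cE_H\leqslant C\ve^2\cE_H+C\ve^{-2}\delta^2$, and Gronwall's lemma completes the proof.
\end{proof}

\subsection{Stability estimate}\label{s35}

Let $z$ be the maximal solution with the data $z^0$, and put
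\[
Z:=z-z_N,\qquad T:=40\ve^{-2}\log(1/\ve).
\]
We claim that, for a suitable $S$ and small $\ve$, the solution exists on $[0,T]$ and
\begin{equation}\label{boot}
\|Z(t)\|_r\leqslant\ve^2\delta
\end{equation}
there. We require $S\geqslant r+3(2\tau+4)$, so that
$\|Z(0)\|_r\leqslant N^{r-S}\delta\leqslant\ve^3\delta$. Suppose that \eqref{boot} holds on
$[0,T']$, where $T'\leqslant T$ and $T'<T^*$. Then \eqref{apriori} holds by Lemma \ref{approx}. We
stress that the constants in Proposition \ref{key} and Lemma \ref{top} do not depend on $S$.

The difference $Z$ solves the equation in \eqref{pair} with
\[
f=(1-\Pi_N)\cB(z_N,z_N)-\cB(Z,Z).
\]
Since $\cB$ is in divergence form and $d\leqslant3$,
\begin{gather*}
\|(1-\Pi_N)\cB(z_N,z_N)\|_{-1}+\|Z(0)\|_{-1}\lesssim_SN^{-S}\delta,\\
\|\cB(Z,Z)\|_{-1}\lesssim\|Z\|_{L^4}^2\lesssim\|Z\|_1^2\leqslant\|Z\|_3\|Z\|_{-1}
\lesssim\ve^3\|Z\|_{-1}.
\end{gather*}
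Integrate \eqref{pair} over $[0,t]$, apply Proposition \ref{key} with $t_1=t$, and take the supremum
over smooth divergence-free $\Xi(t)$ with $\|\Xi(t)\|_1\leqslant1$. This gives
\[
\|Z(t)\|_{-1}\leqslant C_S\ve^{-3}N^{-S}\delta e^{C\ve^2t}
+C\ve^2\int_0^te^{C\ve^2(t-t')}\|Z(t')\|_{-1}\dd t' .
\]
Note that $e^{C\ve^2T}=\ve^{-40C}$. By Gronwall's lemma and Lemmas \ref{approx} and \ref{top}, there
is a constant $C_1$, independent of $S$, such that on $[0,T']$
\[
\|Z\|_{-1}\lesssim_S\ve^{-C_1}N^{-S}\delta,\qquad\|Z\|_{r+1}\lesssim\ve^{-C_1}\delta .
\]
By interpolation,
\[
\|Z\|_r\leqslant\|Z\|_{-1}^{\frac1{r+2}}\|Z\|_{r+1}^{\frac{r+1}{r+2}}
\lesssim_S\ve^{-C_1}N^{-\frac S{r+2}}\delta .
\]
We now fix an integer $S\geqslant(C_1+3)(2\tau+4)(r+2)$, which also meets the earlier requirements on
$S$. Then $\|Z\|_r\leqslant C_S\ve^3\delta\leqslant\frac12\ve^2\delta$ on $[0,T']$ for small $\ve$.
This improves \eqref{boot}, and the claim follows from continuity and Lemma \ref{basic}(3). The
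smallness of $\ve=\sqrt{\kappa/m}$ determines $m_0$.

By Lemma \ref{approx} and \eqref{boot}, $\|z(T)\|_r\leqslant3\ve^2\delta\leqslant3R\ve^3$. Hence
Lemma \ref{small} applies from the time $T$ on. The solution is therefore global, it stays in $H^S$
by Lemma \ref{basic}(3), and
\begin{equation}\label{final}
\|z(t)\|_s\lesssim
\begin{cases}
\delta e^{-\ve^2t/20}+\ve^2\delta&\text{for }0\leqslant t\leqslant T,\\
\ve^2\delta\,(1+\ve^2(t-T))^{-s}&\text{for }t\geqslant T .
\end{cases}
\end{equation}
As $\ve^2(1+\ve^2T)^s\lesssim1$, both bounds are $\lesssim\delta(1+\ve^2t)^{-s}$. Undoing the scaling
gives \eqref{decay}, and Theorem \ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}

From now on $S$ is fixed, and constants may depend on it. The rescaled linear solution is
$e^{t\cA}z^0$. By \eqref{boot}, \eqref{final} and Lemma \ref{approx},
\begin{equation}\label{red}
\|(z-z_N)(t)\|_s+\|e^{t\cA}(1-\Pi_N)z^0\|_s\lesssim\ve^2\delta\quad\text{for all }t\geqslant0 .
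\end{equation}
It is therefore enough to study $z_N$. We describe a pair $(u,b)$ by its components $u\pm b$, and we
define $w$ by
\[
w^\pm:=z_N^\pm\pm\tfrac12\sT(\po^{-1}z_N^\mp)z_N^\pm .
\]
By \eqref{els}, the quadratic terms without a factor $\ve^2$ cancel in the equation for $w$. More
precisely,
\begin{gather}
w_t=\cA w+\mathcal C(z_N)+\mathcal R,\label{weq}\\
\mathcal C^\pm(z):=\pm\tfrac12\sT(\po^{-1}z^\mp)\sT(z^\mp)z^\pm
\pm\tfrac12\sT\big(\po^{-1}\sT(z^\pm)z^\mp\big)z^\pm,\nonumber
\end{gather}
where $\mathcal R$ collects the quadratic terms that contain $\ve^2\Delta$. Since
$S\geqslant r+\tau+3$, Lemmas \ref{basic} and \ref{approx} give, uniformly in $N$,
\begin{equation}\label{wb}
\begin{gathered}
\|w-z_N\|_r\lesssim\delta^2,\\
\|\mathcal C(z_N)\|_r\lesssim\delta^3e^{-\ve^2t/10},\qquad
\|\mathcal R\|_r\lesssim\ve^2\delta^2e^{-\ve^2t/10}.
\end{gathered}
\end{equation}

\emph{(1) The upper bound.} Duhamel's formula for \eqref{weq} yields
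\begin{equation}\label{zNlin}
\|z_N(t)-e^{t\cA}\Pi_Nz^0\|_r\lesssim\delta^2+\delta^3\min\{t,\ve^{-2}\}.
\end{equation}
Combining this with \eqref{red} and $\delta^2\leqslant\ve^{-2}\delta^3+\ve^2\delta$, we obtain
$\|z(t)-e^{t\cA}z^0\|_s\lesssim\ve^{-2}\delta^3+\ve^2\delta$. After multiplication by $m$, this is
\eqref{upper}.

\emph{(2) The lower bound.} Let $z^0=\delta g$, where
\[
g^+=c_2(e_1-e_2)\cos(x_1+x_2),\qquad g^-=c_2e_2\cos x_1,
\]
and $c_2>0$ is chosen so that $\|g\|_S=1$. For small $\ve$ we have $\Pi_Nz^0=z^0$. Let $\cA_0$ be
$\cA$ without the resistive term. Then $e^{t\cA_0}$ acts on the two components as $e^{\pm t\po}$,
and
\[
\|(e^{t\cA}-e^{t\cA_0})f\|_n\leqslant\ve^2t\|f\|_{n+2}.
\]
Take $t=\varrho\ve^{-2}$ with $0<\varrho\leqslant1$. By \eqref{zNlin} and $\delta\leqslant R\ve$,
\[
\|z_N(t')-\delta e^{t'\cA_0}g\|_r\lesssim\delta(\ve+\varrho)\quad\text{for }0\leqslant t'\leqslant t .
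\]
Duhamel's formula and \eqref{wb} now give
\begin{equation}\label{low1}
\|z_N(t)-e^{t\cA}z^0\|_0\geqslant
\delta^3\Big\|\int_0^te^{-t'\cA_0}\mathcal C(e^{t'\cA_0}g)\,\dd t'\Big\|_0
-C\delta^3t(\ve+\varrho)-C\delta^2 .
\end{equation}
For large $N$, the integrand is a finite trigonometric sum in $t'$ which does not depend on $\ve$. In
its $+$ component, a monomial oscillates like $e^{-2it'\omega\cdot l}$, where $l$ is the total
frequency of its factors $g^-$. The mean value of this component is therefore
\[
\frac12\sum_{l=\pm e_1}\frac{\sT_l\sT_{-l}\,g^+}{i\omega\cdot l},\qquad
\sT_l=\sT\big(\tfrac12c_2e_2e^{il\cdot x}\big).
\]
Put $k=e_1+e_2$ and $e=e_1-e_2$. Then
$\sT_l\sT_{-l}(e\,e^{ik\cdot x})=-\frac14c_2^2(P_kP_{k-l}e)\,e^{ik\cdot x}$. So the $k$-th Fourier
coefficient of the mean value is a nonzero multiple of $P_k(P_{k-e_1}-P_{k+e_1})e$. This vector is
not zero, because its scalar product with $e$ equals $1-\frac95$. Hence the norm of the integral in
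\eqref{low1} is at least $ct-C$.

Fix $\varrho$ small, and then let $\ve$ be small. From \eqref{low1} and \eqref{red} we conclude that
\[
\|z(t)-e^{t\cA}z^0\|_0\geqslant c\ve^{-2}\delta^3-C\delta^2-C\ve^2\delta .
\]
The last two terms are absorbed by the first if $\delta\ve^{-2}=K/\kappa$ is large enough. After
multiplication by $m$ we obtain \eqref{lower}, and Theorem \ref{t2} is proved. \qed

\end{document}
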